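\documentclass[10pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\RR}{{\mathord{\mathbb R}}^n}
\newcommand{\SN}{\mathord{\mathbb S}}
\newcommand{\HN}{{\mathord{\mathbb R}}^n_+}
\newcommand{\ud}{\mspace{3mu}\mathrm{d}}
\newcommand{\W}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\pw}{{\langle p-1\rangle}}
\newcommand{\hQ}{{\widehat Q}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\allowdisplaybreaks

\title{\bf The Sharp Constant in the Fractional $L^p$ Hardy-Sobolev-Maz'ya Inequality on the Upper Halfspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fractional Hardy-Sobolev-Maz'ya inequality on the upper halfspace with exponent $p$ and kernel $|x-y|^{-n-\alpha}$. For large $p$, its sharp constant equals the Sobolev constant of $\RR$ and is not attained if $\alpha>\sqrt n$, while it is strictly smaller and attained if $\alpha<\sqrt n$. The first alternative also holds for every $p>n$ when $\alpha$ is close to $n$.
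\end{abstract}

\section{Introduction}

This paper concerns the value of the constant in the fractional Hardy-Sobolev-Maz'ya inequality. Let $\HN=\{(x',x_n):x'\in\R^{n-1},\,x_n>0\}$, and assume throughout that
\[
n\ge2,\qquad 1<p<\infty,\qquad 0<\alpha<\min\{n,p\},\qquad q=p^*=\frac{np}{n-\alpha}.
\]
For $\Omega\subseteq\RR$, set
\[
I^\Omega(f)=\int_{\Omega\times\Omega}\frac{|f(x)-f(y)|^p}{|x-y|^{n+\alpha}}\ud x\ud y,\qquad I=I^{\RR}.
\]
The sharp fractional Hardy inequality, due to Bogdan and Dyda \cite{BD} for $p=2$ and to Frank and Seiringer \cite{FS2} in general, says that
\[
J(f):=I^{\HN}(f)-D\int_{\HN}\frac{|f(x)|^p}{x_n^\alpha}\ud x\ge0,\qquad f\in C_c^\infty(\HN),
\]
where
\[
D=2A\int_0^1\frac{|1-t^{(\alpha-1)/p}|^p}{(1-t)^{1+\alpha}}\ud t,\qquad
A=\pi^{\frac{n-1}2}\frac{\Gamma(\frac{1+\alpha}2)}{\Gamma(\frac{n+\alpha}2)}.
\]
Let $a=a_{n,p,\alpha}$ and $S=S_{n,p,\alpha}$ be the largest constants for which
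\begin{equation}\label{hsm}
J(f)\ge a\|f\|_q^p\quad\text{on }C_c^\infty(\HN),\qquad\qquad I(f)\ge S\|f\|_q^p\quad\text{on }C_c^\infty(\RR).
\end{equation}
Moving a test function into $\HN$ shows that $a\le S$. A \emph{minimizing sequence} consists of $f_k\in C_c^\infty(\HN)$ with $\|f_k\|_q=1$ and $J(f_k)\to a$. An \emph{optimizer} is the $L^q$-limit of such a sequence, that is, a normalized minimizer for the lower semicontinuous extension of $J$ to $L^q(\HN)$.

Sloane \cite{S} proved that $a>0$ for $p=2$ and $1<\alpha<2$, and asked about $p>2$; see also Dyda \cite{D}. Positivity was then obtained for $p\ge2$, $\alpha>1$ by Dyda and Frank \cite{DF}, for $p=2$ and all $\alpha$ by Filippas, Moschini and Tertikas \cite{FMT}, for $p\ge2$ and all $\alpha$ by Dyda, Lehrb\"ack and V\"ah\"akangas \cite{DLV}, and for $1<p<2$, $\alpha>1$ by Dyda and Kijaczko \cite{DK}. Kijaczko and Sahu \cite{KS} treat singularities on flat submanifolds.

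The work we know of on the sharp constant is confined to $p=2$. For Maz'ya's inequality with the gradient \cite{M}, Tertikas and Tintarev \cite{TT} found optimizers when $n\ge4$. Benguria, Frank and Loss \cite{BFL} showed that for $n=3$ the sharp constant is the Sobolev constant, and Lu and Yang \cite{LY} extended this to $(-\Delta)^{\alpha/2}$ with $n\ge3$ and $n-1\le\alpha<n$. Musina and Nazarov \cite{MN} studied optimizers for subcritical Hardy terms. Chen and Chen \cite{CC} proved that $a$ is attained when $p=2$ and $2\alpha\le n$. The arguments in \cite{BFL,LY,CC} use conformal invariance together with Green's functions or spectral analysis, and these tools are not available when $p\ne2$.

We will need the following results from \cite{FS1}, Theorems 1.1 and A.1. Here $f^*$ is the symmetric decreasing rearrangement of $|f|$.

\begin{thm}\label{fs}
If $f\in W^{\alpha/p,p}(\RR)$, then $I(f^*)\le I(f)$ and $I(f)\ge\CC\int_{\RR}|f|^p|x|^{-\alpha}\ud x$, with the sharp constant
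\[
\CC=2\int_0^1r^{\alpha-1}\bigl(1-r^{(n-\alpha)/p}\bigr)^p\int_{\SN^{n-1}}\frac{\ud\xi}{|e_n-r\xi|^{n+\alpha}}\ud r .
\]
\end{thm}

Our main result determines $a_{n,p,\alpha}$ on an open set of parameters in every dimension. It also shows that, for large $p$, the boundary of this set is asymptotic to $\alpha=\sqrt n$.

\begin{thm}\label{main}
Let $\epsilon>0$. There are $p_0<\infty$ and $\alpha_0<n$, depending only on $n$ and $\epsilon$, with the following properties.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{range}
\alpha\ge\sqrt n+\epsilon\ \text{ and }\ p\ge p_0,\qquad\text{or}\qquad \alpha\ge\alpha_0\ \text{ and }\ p\ge n+\epsilon .
\end{equation}
Then $a_{n,p,\alpha}=S_{n,p,\alpha}$. That is, for all $f\in C_c^\infty(\HN)$,
\[
\int_{\HN\times\HN}\frac{|f(x)-f(y)|^p}{|x-y|^{n+\alpha}}\ud x\ud y-D\int_{\HN}\frac{|f(x)|^p}{x_n^\alpha}\ud x\ge S_{n,p,\alpha}\|f\|_{p^*}^p ,
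\]
and neither constant can be increased. There is no optimizer.
\item Suppose that $\alpha\le\sqrt n-\epsilon$ and $p\ge p_0$, or that $\alpha\le1$, or that $\alpha p\le n$. Then $0<a_{n,p,\alpha}<S_{n,p,\alpha}$, and there is an optimizer.
\end{enumerate}
\end{thm}

No formula for $S$ is known when $p\neq2$. If the $L^q$-norm is replaced by the stronger Lorentz $L^{q,p}$-norm, both sharp constants are explicit.

\begin{thm}\label{lorentz}
Assume \eqref{range}, and let $z\in\HN$. Then, for all $f\in C_c^\infty(\HN)$,
\[
J(f)\ge\CC\int_{\RR}\frac{f^*(x)^p}{|x|^\alpha}\ud x\ge\CC\int_{\HN}\frac{|f(x)|^p}{|x-z|^\alpha}\ud x ,
\]
and $\CC$ is the sharp constant in each of these two lower bounds for $J$.
\end{thm}

To indicate where the threshold comes from, define
\[
\theta(\kappa)=\max_{0<z<1}z^\kappa(1-z)=\frac{\kappa^\kappa}{(1+\kappa)^{1+\kappa}},\qquad\kappa>0 .
\]
This function is strictly decreasing, and
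\begin{equation}\label{theta}
(s-t)_+\le\theta(\kappa)\,s^{1+\kappa}t^{-\kappa},\qquad s,t>0 .
\end{equation}
For $\alpha>1$ and $p\to\infty$, the numbers $D^{1/p}$ and $\CC^{1/p}$ tend to $\theta(\frac1{\alpha-1})$ and $\theta(\frac\alpha{n-\alpha})$. The first measures the cost of vanishing on $\partial\HN$, and the second the cost of decaying at infinity in $\RR$. They agree exactly when $\alpha^2=n$.

\section{Remainder Inequalities}

In this section we derive lower bounds for $J$, keeping track of their dependence on $p$. We write
\[
K=|x-y|^{-n-\alpha},\quad \Delta f=f(x)-f(y),\quad t^\pw=|t|^{p-1}\sgn t,\quad \gamma=\frac{\alpha-1}p,\quad\beta=\frac{n-\alpha}{p-1}.
\]
Let $\W$ consist of the functions in $W^{\alpha/p,p}(\RR)$ with compact support in $\HN$. By mollification, \eqref{hsm} holds on $\W$. Since $\int_{\R^{n-1}}K\ud y'=A|x_n-y_n|^{-1-\alpha}$, we have
\begin{equation}\label{Dprime}
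J(f)=I(f)-D'\int_{\HN}|f|^px_n^{-\alpha}\ud x,\qquad D'=D+2A/\alpha .
\end{equation}
Note that $J(|f|)\le J(f)$. For nonnegative numbers $v_1,v_2,\omega_1,\omega_2$, put
\[
\Xi(v_1,v_2;\omega_1,\omega_2)=|\omega_1v_1-\omega_2v_2|^p-(\omega_1-\omega_2)^\pw(\omega_1v_1^p-\omega_2v_2^p).
\]
Estimates related to the next lemma appear in \cite{FS1,DK,F}.

\begin{lm}\label{two}
The function $\Xi$ is nonnegative and has the following properties.
\begin{enumerate}
\item If $\tau=\omega_2/\omega_1\le1$, then
$\Xi\ge\frac{p-1}{2ep}\,\tau(1-\tau)^p\omega_1^p\,(v_1^{p/2}-v_2^{p/2})^2$.
\item If $v_1,v_2\le1$, $0<\eta\le\frac14$ and $\tilde v_i=1-\eta+\eta(2v_i-1)_+$, then
\[
\Xi(\tilde v_1,\tilde v_2;\omega_1,\omega_2)\le C_p\,\eta^{\min\{p,2\}}\,\Xi(v_1,v_2;\omega_1,\omega_2).
\]
\end{enumerate}
\end{lm}

\begin{proof}
If $\omega_1\omega_2=0$, then $\Xi=0$. Otherwise, note that $\Xi$ and $\partial_{v_1}\Xi$ vanish for $v_1=v_2$. Integrating the mixed derivative gives
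\begin{equation}\label{tri}
\Xi=p(p-1)\,\omega_1\omega_2\int_T|\omega_1s-\omega_2t|^{p-2}\ud s\ud t ,
\end{equation}
where $T$ is the triangle with vertices $(v_1,v_1)$, $(v_2,v_2)$, $(v_1,v_2)$.

For the first claim, let $m=\max\{v_1,v_2\}$. If $p\le2$, use $|s-\tau t|\le m$ on $T$ and $|v_1^{p/2}-v_2^{p/2}|\le m^{p/2-1}|v_1-v_2|$. If $p>2$, let $d=\min\{|v_1-v_2|,(1-\tau)m/p\}$. The part of $T$ where $s,t\ge m-d$ has area $d^2/2$, and there $s-\tau t\ge(1-\tau)(1-\frac1p)m$. The claim now follows from $(1-\frac1p)^{p-2}\ge1/e$ and
\[
|v_1^{p/2}-v_2^{p/2}|\le\min\{\tfrac p2m^{p/2-1}|v_1-v_2|,\,m^{p/2}\}\le\frac{p}{1-\tau}\,m^{p/2-1}d .
\]

For the second claim we may assume $v_i\ge\frac12$, since replacing $v_i$ by $\max\{v_i,\frac12\}$ shrinks $T$. For an affine function $l$, the mean of $|l|^{p-2}$ over a triangle is comparable to $(\max|l|)^{p-2}$, with constants depending only on $p$. This follows from affine invariance and compactness, as $p-2>-1$. Thus, for $v_i\in[\frac12,1]$, $\Xi$ is comparable to
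\[
\omega_1\omega_2(v_1-v_2)^2\bigl(|\omega_1-\omega_2|+|v_1-v_2|\,\omega_2\bigr)^{p-2}.
\]
Passing to $\tilde v_i$ multiplies $v_1-v_2$ by $2\eta$, which proves the claim.
\end{proof}

Let $\omega(x)=x_n^\gamma$. It is shown in \cite{FS2} that
\[
2\lim_{\delta\to0}\int_{\{y\in\HN:\,|x_n-y_n|>\delta\}}(\Delta\omega)^\pw K\ud y=Dx_n^{-\alpha}\omega(x)^{p-1},
\]
locally uniformly in $\HN$. (For $\alpha=1$ both sides vanish.) Given $0\le f\in\W$, put $v=f/\omega$ and $r(x,y)=\Xi(v(x),v(y);\omega(x),\omega(y))$. Multiplying the last identity by $\omega v^p$, integrating and symmetrizing, we obtain the ground state representation
\begin{equation}\label{gsr}
J(f)=\int_{\HN\times\HN}r\,K\ud x\ud y .
\end{equation}
We assign the energy of a pair of points to the point where the function is larger. Thus we define
\[
j(x)=\int_{\HN}(1+\sgn\Delta f)\,r\,K\ud y,\qquad
e_f(x)=2\int_{\RR}(\Delta f)_+^pK\ud y,\qquad
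e_f^+(x)=2\int_{\HN}(\Delta f)_+^pK\ud y .
\]
Then $\int_{\HN}j=J(f)$, and $\int_{E\times E}rK\le\int_Ej$ for $E\subseteq\HN$. The definition of $e_f$ makes sense for any function on $\RR$, and $\int_{\RR}e_f=I(f)$.

\begin{lm}\label{point}
Let $0\le f\in\W$ and $0<\eta<1$. Then, on $\HN$, we have $e_f=e_f^++\frac{2A}\alpha f^px_n^{-\alpha}$ and
\[
(1-\eta)\,e_f^+\le j+(p-1)D\,\eta^{-1/(p-1)}f^px_n^{-\alpha}.
\]
\end{lm}

\begin{proof}
The identity is clear. Let $f(x)>f(y)$ and $\tau=\omega(y)/\omega(x)$, so that
\[
r=(\Delta f)^p-(1-\tau)^\pw\bigl(f(x)^p-\tau^{1-p}f(y)^p\bigr).
\]
If $\tau\ge1$, then $r\ge(\Delta f)^p$. If $\tau<1$, the last bracket is at most $pf(x)^{p-1}\Delta f$. In both cases, Young's inequality gives
\[
r\ge(1-\eta)(\Delta f)^p-(p-1)\eta^{-1/(p-1)}(1-\tau)_+^pf(x)^p .
\]
Finally, $2\int_{\HN}(1-\tau)_+^pK\ud y=Dx_n^{-\alpha}$. For $\alpha<1$, this uses the substitution $t\mapsto1/t$ in the integral defining $D$.
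\end{proof}

We partition $\HN$ into the Whitney cubes $Q=Q'\times[\ell,2\ell)$, where $Q'\subset\R^{n-1}$ is a dyadic cube of side $\ell=\ell_Q$. The parent $\hQ$ of $Q$ is the cube corresponding to the dyadic parent of $Q'$. Each cube has $2^{i(n-1)}$ descendants of generation $i$. For $0\le f\in\W$ and $1<\lambda\le2$, define
\[
m_Q=\frac1{|Q|}\int_Qv^p,\qquad Q_\lambda=\{x\in Q:v(x)^p>\lambda m_\hQ\},\qquad X=\sum_Q\int_{Q_\lambda}f^px_n^{-\alpha}\ud x .
\]
Call $Q$ \emph{active} if $m_Q>\lambda^2m_\hQ$. For such a cube, $|Q|m_Q\le\int_{Q_\lambda}v^p+|Q|m_Q/\lambda$. Since $f^px_n^{-\alpha}=v^p/x_n$, it follows that
\begin{equation}\label{active}
\sum_{Q\text{ active}}\ell_Q^{n-1}m_Q\le\frac{2\lambda}{\lambda-1}X .
\end{equation}

\begin{lm}\label{key}
Let $B\subseteq\HN$ be a measurable set such that $v^p>2m_Q$ on $B\cap Q$ for every $Q$. Then
\[
\sum_Q\int_{Q_\lambda\setminus B}f^px_n^{-\alpha}\ud x\le C\int_{\HN\setminus B}j\ud x ,
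\]
where $C=C(n,p,\alpha,\lambda)$. If $\alpha>1$ and $p\ge2$, one can take $C=C(n,\lambda)\,\theta(\frac1{\alpha-1})^{-p}$.
\end{lm}

\begin{proof}
Fix $i\ge2$. Let $Y_Q$ be the union of the descendants of $Q$ of generation $i$, with $B$ removed, and let $Z_Q=\{z\in\hQ:v(z)^p\le\sqrt\lambda\,m_\hQ\}$. Then $Z_Q\cap B=\emptyset$, and Chebyshev's inequality gives
\[
|Y_Q|\ge2^{-i-1}\ell^n,\qquad|Z_Q|\ge(1-\lambda^{-1/2})|\hQ| .
\]
Take $x\in Q_\lambda$, $y\in Y_Q$ and $z\in Z_Q$. With $w=v^{p/2}$ we have $w(z)\le\lambda^{-1/4}w(x)$, and so
\[
(1-\lambda^{-1/4})^2\,v(x)^p\le2(w(x)-w(y))^2+2(w(z)-w(y))^2 .
\]
Both $y_n/x_n$ and $y_n/z_n$ lie between $2^{-i-2}$ and $2^{1-i}$. For $\alpha\ne1$, Lemma \ref{two} therefore gives
\begin{equation}\label{three}
r(x,y)+r(z,y)\ge c_i\,\ell^{\alpha-1}v(x)^p
\end{equation}
with $c_i>0$. For $\alpha=1$ we have $r=|\Delta v|^p$, and \eqref{three} follows from the triangle inequality.

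Integrate \eqref{three} over $x\in Q_\lambda\setminus B$ and $y\in Y_Q$, and average over $z\in Z_Q$. Since $K\ge c(n)\ell^{-n-\alpha}$ for all the pairs involved,
\[
2^{-i}c_i\int_{Q_\lambda\setminus B}f^px_n^{-\alpha}\ud x\le C(n,\lambda)\int_{((Q\cup\hQ)\setminus B)\times Y_Q}r\,K\ud x\ud y .
\]
The sets $Y_Q$ are disjoint, so summing over $Q$ proves the inequality.

If $\alpha>1$ and $p\ge2$, let $t_0=\alpha^{-1/(\alpha-1)}$ and choose $i$ with $2^{1-i}\le t_0^p<2^{2-i}$. The values of $\tau$ that occur in Lemma \ref{two} then lie in $[\frac1{16\alpha},\frac1\alpha]$. Hence
\[
2^{-i}c_i\ge c(n,\lambda)\,t_0^p(1-\tfrac1\alpha)^p=c(n,\lambda)\,\theta(\tfrac1{\alpha-1})^p.\qedhere
\]
\end{proof}

A first consequence is a refinement of \eqref{hsm}. Taking $t=q/p$ in it shows that $a>0$ for all the parameters we consider.

\begin{thm}\label{cubes}
For each $t>1$ there is a constant $C$ such that $\sum_Q\|f\|_{L^q(Q)}^{pt}\le CJ(f)^t$ for all $f\in\W$.
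\end{thm}

\begin{proof}
We may assume $f\ge0$. Let $\mu_Q=\ell_Q^{n-1}m_Q$, and choose $\lambda$ so close to $1$ that $2^{n-1}(\lambda^22^{1-n})^t<1$. A cube with $m_Q>0$ has a nearest active ancestor $P$, possibly $Q$ itself. If $P$ lies $i$ generations above $Q$, then $\mu_Q\le(\lambda^22^{1-n})^i\mu_P$. By \eqref{active} and Lemma \ref{key} with $B=\emptyset$,
\[
\sum_Q\mu_Q^t\le C\sum_{P\text{ active}}\mu_P^t\le CJ(f)^t .
\]
The Sobolev inequality on a cube (\cite{DPV}, Theorem 6.7) and Lemma \ref{point} give
\[
\|f\|_{L^q(Q)}^p\le C\bigl(I^Q(f)+\mu_Q\bigr)\le C\Bigl(\int_Qj+\mu_Q\Bigr).
\]
Raise this to the power $t$ and sum over $Q$.
\end{proof}

\section{Class of Majorizing Functions}

We now show that, in the range \eqref{range}, a function on $\HN$ can be raised and continued to $\RR$ in a way that saves at least the whole Hardy term. This takes the place of the comparison of Green's functions in \cite{BFL}. It is essential that there be no constant on the right side of \eqref{maj}.

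\begin{thm}\label{majorant}
Given $\epsilon>0$, there are $p_0$ and $\alpha_0<n$ such that the following holds under \eqref{range}. For each Lipschitz function $f\ge0$ with compact support in $\HN$, there is a continuous function $g\ge f$ on $\RR$, tending to zero at infinity, such that
\begin{equation}\label{maj}
I(g)\le J(f).
\end{equation}
Moreover, $g^p\ge|Q|^{-1}\int_Qf^p$ on the reflection in $\partial\HN$ of each Whitney cube $Q$.
\end{thm}

\begin{proof}
We may assume that $f\not\equiv0$, $\sqrt n+\epsilon\le\alpha<n$ and $p\ge n+\epsilon$. Then $\beta<1$, and $D\le2A/(p-\alpha)$ is bounded. In this proof $c$ and $C$ depend only on $n$ and $\epsilon$. We fix $\lambda=2^{1/5}$, so that $\lambda^2\le2^{\alpha-1}$, and put
\[
\theta_\alpha=\theta(\tfrac1{\alpha-1}),\qquad\theta_*=\theta(\tfrac1{\sqrt n-1}),\qquad\theta_1=\theta(\tfrac1{\sqrt n+\epsilon-1}).
\]
Thus $\theta_*<\theta_1\le\theta_\alpha<1$.

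\medskip
\noindent\textit{Step 1: a barrier.} Let $h_Q=(2^n\ell_Q^{\alpha-1}m_Q)^{1/p}$. Only finitely many $h_Q$ are nonzero, and
\begin{equation}\label{mean}
\frac1{|Q|}\int_Qf^p\le\tfrac12h_Q^p .
\end{equation}
If $x\in Q$ and $f(x)>h_Q$, then $v(x)^p>2m_Q$. If $x\in Q$ and $f(x)>h_\hQ$, then $x\in Q_\lambda$.

Let $z_Q\in\partial\HN$ be the center of $Q'\times\{0\}$, and define on $\RR$
\[
d_Q(x)=\max\{2\sqrt n\,\ell_Q,\,|x-z_Q|\},\qquad\psi_Q=\Bigl(\frac{2\sqrt n\,\ell_Q}{d_Q}\Bigr)^\beta,\qquad\psi=\max_Qh_Q\psi_Q .
\]
The function $\psi$ is positive, continuous and even in $x_n$, and it tends to zero at infinity. We have $\psi_Q=1$ on $Q$, and $\psi_Q\le\psi_\hQ$ because $d_\hQ\le2d_Q$. Hence $\psi\ge\max\{h_Q,h_\hQ\}$ on $Q$, which gives
\begin{equation}\label{above}
\int_{\{f>\psi\}}f^px_n^{-\alpha}\ud x\le X .
\end{equation}
Also, the maximum defining $\psi$ may be restricted to cubes $P$ with $h_P>h_{\widehat P}$, and these are active. Suppose such a cube $P$ realizes the maximum at $x$. Since $d_P$ is $1$-Lipschitz, $\psi(y)\ge\psi(x)(1+|x-y|/d_P(x))^{-\beta}$ for all $y$. Therefore
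\[
e_\psi(x)\le E\,\psi(x)^pd_P(x)^{-\alpha},\qquad E:=2|\SN^{n-1}|\int_0^\infty\bigl(1-(1+t)^{-\beta}\bigr)^p\,\frac{\ud t}{t^{1+\alpha}} .
\]
We have $d_P(x)\ge|x_n|$. As $p\beta=n-\alpha+\beta$, we also have $\int_{\RR}\psi_P^pd_P^{-\alpha}\le C\beta^{-1}\ell_P^{n-\alpha}$. Using \eqref{active} and \eqref{above}, we get
\begin{equation}\label{cost}
\int_{\RR}\max\{1,f/\psi\}^p\,e_\psi\ud x\le CE\beta^{-1}\sum_{P\text{ active}}\ell_P^{n-\alpha}h_P^p+EX\le CE\beta^{-1}X .
\end{equation}

We claim that
\begin{equation}\label{ED}
E\beta^{-1}\le C\theta_*^p,\qquad D\le Cp\,\theta_\alpha^p .
\end{equation}
In the integral for $E$, the range $t\le1$ contributes at most $C\beta^p$, and $\beta^{p-1}\le C\theta_*^p$. For $t>1$, bound one factor by $\beta\log(1+t)$, and apply \eqref{theta} with $\kappa=1/(\sqrt n-1)$ to the other $p-1$ factors. Since $\kappa(n-\alpha)\le\sqrt n$,
\[
\bigl(1-(1+t)^{-\beta}\bigr)^p\le\beta\,\theta_*^{p-1}(1+t)^{\sqrt n}\log(1+t).
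\]
This is integrable against $t^{-1-\alpha}$ because $\alpha\ge\sqrt n+\epsilon$. In the integral for $D$, the range $t\ge\frac12$ contributes at most $C(2n/p)^p$. For $t<\frac12$, \eqref{theta} gives $(1-t^\gamma)^{p}\le\theta_\alpha^{p-1}t^{-1+1/p}$. This proves \eqref{ED}.

\medskip
\noindent\textit{Step 2: the majorant.} Let $b>1$, $N\ge2$ and $1\le M\le N$ be parameters, to be chosen in Step 5. Put $b'=b/(b-1)$, $\delta=1/(bb')$, and
\[
F=\max\{f,M\psi\},\qquad g=F+\frac1b(M\psi)^bF^{1-b},\qquad t=\frac F{M\psi}\ge1 .
\]
Then $F\le g\le2F$. In view of \eqref{mean}, all the assertions except \eqref{maj} hold.

The expression for $g$ is jointly convex in $(F,M\psi)$. Hence
\[
\Delta g\le(1-\mu)\Delta F+\mu z,\qquad\text{where}\quad\mu=t(x)^{-b}/b',\quad z=b'Mt(x)\,\Delta\psi .
\]
If $b'z\le\Delta F$, the right side is at most $(1-\delta t(x)^{-b})\Delta F$. Otherwise it is at most $b'z_+$. The latter bound is always valid when $f(x)\le M\psi(x)$, since then $\Delta F\le M\Delta\psi$. We take positive parts and $p$th powers, integrate, and use \eqref{cost} together with $t\le\max\{1,f/\psi\}$. This yields
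\begin{equation}\label{energy}
I(g)\le\int_{\{f>M\psi\}}(1-\delta t^{-b})^p\,e_F\ud x+C(b')^{2p}M^pE\beta^{-1}X .
\end{equation}
We split the first integral by means of $B=\{f>N\psi\}$, and define
\[
G=\int_{\HN\setminus B}j\ud x+\int_Bf^px_n^{-\alpha}\ud x .
\]
Lemma \ref{key} applies to $B$ and gives
\begin{equation}\label{gain}
\theta_\alpha^pX\le CG .
\end{equation}

\medskip
\noindent\textit{Step 3: the set $B$.} On $B$ we show that the Hardy term is pointwise small compared with the energy, by a volume argument as in Savin and Valdinoci \cite{SV}. Let $x\in B\cap Q$ and $s=f(x)/\psi(x)>2$. By \eqref{mean}, the set $\{y\in Q:f(y)>f(x)/2\}$ has measure at most $\frac12(2/s)^p|Q|$. Choose a subcube of $Q$ that contains $x$ and has volume $(2/s)^p|Q|$. On at least half of it, $\Delta f\ge f(x)/2$. Thus
\[
e_f(x)\ge c\,4^{-p}s^{p\alpha/n}f(x)^px_n^{-\alpha}.
\]
Let $\nu=(p-1)\alpha/n$. Combining this bound with Lemma \ref{point} for $\eta=s^{-\nu}$, we obtain
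\[
e_f+f^px_n^{-\alpha}\le j+C_1p\,4^ps^{-\nu}e_f\qquad\text{on }B,
\]
where $C_1=C_1(n,\epsilon)$. Suppose that
\begin{equation}\label{cond}
b<\nu\qquad\text{and}\qquad C_1p\,4^pN^{b-\nu}\le\delta .
\end{equation}
On $B$ we have $t\le s$ and $e_F\le e_f$. Hence
\[
(1-\delta t^{-b})^pe_F\le(1-\delta s^{-b})e_f\le j-f^px_n^{-\alpha}
\]
there, and integration gives
\begin{equation}\label{big}
\int_B(1-\delta t^{-b})^p\,e_F\ud x\le J(f)-G .
\end{equation}

\medskip
\noindent\textit{Step 4: the remaining set.} Let $M\psi(x)<f(x)\le N\psi(x)$. We claim that $e_F(x)\le Ce_f^+(x)$. Points $y\in\HN$ contribute at most $e_f^+(x)$, since $F\ge f$. If $\bar y$ is the reflection of a point of the cube $Q$, then $F(\bar y)\ge h_Q$, and $|x-y'|\le(1+\sqrt n)|x-\bar y|$ for all $y'\in Q$. By \eqref{mean}, $f\le h_Q$ on at least half of $Q$. So the reflected cube contributes at most $C\int_Q(f(x)-f(y'))_+^p|x-y'|^{-n-\alpha}\ud y'$, and the claim follows.

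Now Lemma \ref{point} with $\eta=\frac12$, together with \eqref{above}, \eqref{ED} and \eqref{gain}, gives
\begin{equation}\label{middle}
\int_{\{M\psi<f\le N\psi\}}(1-\delta t^{-b})^p\,e_F\ud x\le C(1-\delta N^{-b})^p(G+pDX)\le Cp^2(1-\delta N^{-b})^pG .
\end{equation}

\medskip
\noindent\textit{Step 5: choice of parameters.} First take $M=1$ and $N=5^{\sqrt n}$, and fix $b$ so large that $(b')^2\theta_*<\theta_1$. Since $\nu\ge(p-1)/\sqrt n$, condition \eqref{cond} holds for all large $p$. By \eqref{ED}, \eqref{energy}, \eqref{gain}, \eqref{big} and \eqref{middle},
\[
I(g)\le J(f)-G\Bigl[1-Cp^2(1-\delta N^{-b})^p-C\bigl((b')^2\theta_*/\theta_1\bigr)^p\Bigr].
\]
The bracket is positive for $p\ge p_0(n,\epsilon)$. This proves \eqref{maj} in the first case of \eqref{range}.

For the second case it remains to consider $n+\epsilon\le p\le p_0$. Take $b=1+\epsilon/4$. For $\alpha$ close to $n$ we have $\nu\ge1+\epsilon/2$, so \eqref{cond} holds for some $N=N(n,\epsilon)$. We take $M=N$, which makes the set in Step 4 empty. As $p$ is now bounded, the inequality $1-(1+t)^{-\beta}\le\beta\log(1+t)$ gives $E\le C\beta^p$. Then \eqref{energy}, \eqref{gain} and \eqref{big} yield
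\[
I(g)\le J(f)-G\bigl[1-C(n-\alpha)^{p-1}\bigr],
\]
and \eqref{maj} follows for $\alpha\ge\alpha_0(n,\epsilon)$.
\end{proof}

\section{Test Functions}

We turn to the strict inequality $a<S$. The first two parts of the next theorem come from placing half of a radial function against the boundary. The third is the argument of Brezis and Nirenberg \cite{BN}, which was carried out for the fractional $p$-Laplacian in \cite{MPSY}.

\begin{thm}\label{strict}
\mbox{}
\begin{enumerate}
\item If $\alpha\le1$, then $a\le2^{-\alpha/n}S$.
\item If $\epsilon>0$, then $a\le(2^{-\alpha/n}+o(1))S$ as $p\to\infty$, uniformly for $1<\alpha\le\sqrt n-\epsilon$.
\item If $\alpha p\le n$, then $a<S$.
\end{enumerate}
\end{thm}

\begin{proof}
We first note that
\begin{equation}\label{adm}
a\|f\|_{L^q(\HN)}^p\le I^{\HN}(f)\qquad\text{if $f$ has bounded support and }\int_{\HN}|f|^px_n^{-\alpha}<\infty .
\end{equation}
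Indeed, assume $I^{\HN}(f)<\infty$. Let $\zeta_\delta=\zeta(x_n/\delta)$, where $\zeta$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Then $\zeta_\delta f\in\W$. The integral $\int_{\HN}|\Delta\zeta_\delta|^pK\ud y$ is at most $Cx_n^{-\alpha}$ and tends to zero pointwise as $\delta\to0$. By dominated convergence $I^{\HN}(f-\zeta_\delta f)\to0$, and \eqref{adm} follows from \eqref{hsm}.

By Theorem \ref{fs}, there are bounded, compactly supported, symmetric decreasing functions $U$ with $\|U\|_q=1$ and $I(U)$ arbitrarily close to $S$. For these,
\[
I^{\HN}(U)\le\tfrac12I(U),\qquad\int_{\HN}U^q=\tfrac12,\qquad\tfrac pq=1-\tfrac\alpha n .
\]

\medskip
\noindent\textit{Part 1.} For $\alpha<1$, apply \eqref{adm} to $U$. For $\alpha=1$, apply it to $\chi_\delta U$, where $\chi_\delta=\min\{1,x_n^\delta\}$. For small $\delta$ we have $\int_{\HN}|\Delta\chi_\delta|^pK\ud y\le C\delta^px_n^{p\delta-1}$. The integral of this over the support of $U$ is $O(\delta^{p-1})$, so $I^{\HN}(U-\chi_\delta U)\to0$.

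\medskip
\noindent\textit{Part 2.} Here $p$ is large, $I(U)\le(1+\frac1p)S$, and $c,C$ depend only on $n$ and $\epsilon$. Put
\[
\alpha_1=\sqrt n-\epsilon,\qquad\sigma=\sqrt n-1,\qquad\kappa_0=\frac\alpha{n-\alpha}\le\frac{\alpha_1}{n-\alpha_1}<\frac1\sigma .
\]
Fix $\kappa_1<1/\sigma$ so close to $1/\sigma$ that $\kappa_1>\alpha_1/(n-\alpha_1)$ and $\sigma(1+\kappa_1)>\alpha_1$. Then fix $M>1$ with $M\theta(\kappa_1)<\theta(\frac{\alpha_1}{n-\alpha_1})$, and note that the right side is at most $\theta(\kappa_0)$.

In the formula for $\CC$, the inner integral is bounded below. Restricting the outer integral to $r\le z^{p/(n-\alpha)}$ and optimizing in $z\in(0,1)$, we find $\CC\ge c\,\theta(\kappa_0)^p$.

Define the radial envelope $W(r)=\sup_{0<\rho\le r}(\rho/r)^\beta U(\rho)$. Then $W\ge U$, $W$ is nonincreasing, and $r^\beta W(r)$ is nondecreasing. Since $U$ is nonincreasing, $r^{p\beta}W(r)^p\le p\beta\int_0^rU(\rho)^p\rho^{p\beta-1}\ud\rho$. Fubini's theorem and Theorem \ref{fs} give
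\begin{equation}\label{env}
\int_{\RR}W^p|x|^{-\alpha}\ud x\le p\int_{\RR}U^p|x|^{-\alpha}\ud x\le Cp\,\theta(\kappa_0)^{-p}S .
\end{equation}
On $\HN$, let
\[
\Psi(x)=MW(x)\,(x_n/|x|)^{\sigma/p},\qquad f=\min\{U,\Psi\}.
\]
Since $\sigma-\alpha\ge\epsilon-1$, the function $f$ satisfies the hypothesis of \eqref{adm}. It equals $U$ on the cone $x_n\ge M^{-p/\sigma}|x|$, so $\int_{\HN}f^q\ge\frac12-o(1)$. If $f(y)=U(y)$, then $\Delta f\le\Delta U$, and otherwise $f(y)=\Psi(y)$. Hence
\[
I^{\HN}(f)\le\tfrac12I(U)+2\int_{\HN}Z(y)\ud y,\qquad Z(y)=\int_{\HN}\bigl(\min\{W(x),\Psi(x)\}-\Psi(y)\bigr)_+^pK\ud x .
\]
It suffices to show that $\int Z=o(1)S$. Write $\xi=y_n/|y|$, and split $Z(y)$ into three parts.

If $|x-y|\le y_n/2$, then $|\Delta\log\Psi|\le C|x-y|/(py_n)$. This region contributes at most
\[
(C/p)^p\,\Psi(y)^py_n^{-\alpha}=(CM/p)^p\,W(y)^p|y|^{-\alpha}\xi^{\sigma-\alpha}.
\]

If $y_n/2<|x-y|\le|y|/2$, then $x_n\le3|x-y|$ and $\Psi(x)^p\le CM^pW(y)^p(|x-y|/|y|)^\sigma$. Apply \eqref{theta} with $\kappa_1$ to $(\Psi(x)-\Psi(y))_+$. Since $\sigma(1+\kappa_1)>\alpha_1$, this region contributes at most
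\[
C\bigl(M\theta(\kappa_1)\bigr)^p\,W(y)^p|y|^{-\alpha}\xi^{-\sigma\kappa_1}.
\]

If $|x-y|>|y|/2$, define $\kappa$ by $p\beta(1+\kappa)=n-\frac1p$. Then $\kappa_0-C/p\le\kappa<\kappa_0$. For large $p$ it follows that $\kappa\ge1/n$ and $\theta(\kappa)^p\le C\theta(\kappa_0)^p$. By \eqref{theta} and the monotonicity properties of $W$,
\[
\bigl(W(x)-\Psi(y)\bigr)_+^p\le\theta(\kappa)^pM^{-p\kappa}\,W(y)^p\,\xi^{-\sigma\kappa}\max\{1,|y|/|x|\}^{n-1/p}.
\]
This region therefore contributes at most
\[
Cp\,\theta(\kappa_0)^pM^{-p/n}\,W(y)^p|y|^{-\alpha}\xi^{-\sigma\kappa_1}.
\]

The integrals of $\xi^{\sigma-\alpha}$ and $\xi^{-\sigma\kappa_1}$ over the upper half of $\SN^{n-1}$ are at most $C$. Using \eqref{env}, we conclude that
\[
\int_{\HN}Z\ud y\le Cp\,S\Bigl[(C/p)^p+\bigl(M\theta(\kappa_1)/\theta(\kappa_0)\bigr)^p+pM^{-p/n}\Bigr]=o(1)S .
\]

\medskip
\noindent\textit{Part 3.} Brasco, Mosconi and Squassina \cite{BMS} show that $S$ is attained by a bounded, positive, symmetric decreasing function $U$ for which $|x|^\beta U(x)$ has a positive finite limit at infinity. Normalize $\|U\|_q=1$. Since $\beta(q-1)>n$, we have $U\in L^{q-1}$. Let $f_R$ be the translate of $(U-U(R))_+$ by $2Re_n$. Then $f_R\in\W$, and by \eqref{Dprime},
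\[
J(f_R)\le S-D'(3R)^{-\alpha}\|f_R\|_p^p,\qquad\|f_R\|_q^q\ge1-qU(R)\int_{\RR}U^{q-1}\ge1-CR^{-\beta}.
\]
The hypothesis says that $\beta\ge\alpha$. As $R\to\infty$, the norm $\|f_R\|_p$ increases to $\|U\|_p$, which is infinite if $\beta=\alpha$. In either case, $J(f_R)<S\|f_R\|_q^p$ for large $R$.
\end{proof}

\section{Proof of Main Result}

\noindent\textit{Proof of Theorem \ref{main}:} Assume \eqref{range}. Let $f\in C_c^\infty(\HN)$, and let $g$ be the majorant of $|f|$ from Theorem \ref{majorant}. Apply the Sobolev inequality to the compactly supported functions $(g-\delta)_+$, and let $\delta\to0$. For every Whitney cube $Q$, we obtain
\[
J(f)\ge I(g)\ge S\|g\|_q^p\ge S\left(\|f\|_q^q+|Q|\Bigl(\frac1{|Q|}\int_Q|f|^p\Bigr)^{q/p}\right)^{p/q}.
\]
Thus $a\ge S$, and so $a=S$. If a minimizing sequence converged in $L^q$, this inequality would force its limit to vanish on every $Q$. That is impossible, since the limit has norm $1$.

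Under any of the hypotheses of the second part, Theorems \ref{cubes} and \ref{strict} give $0<a<S$, after $p_0$ has been increased if necessary. Lemma \ref{compact} in the Appendix then provides an optimizer.
\qed

\bigskip
\noindent\textit{Proof of Theorem \ref{lorentz}:} With $g$ as above, we have $g^*\ge f^*$. Theorem \ref{fs}, applied to $(g-\delta)_+$ with $\delta\to0$, gives
\[
J(f)\ge I(g)\ge\CC\int_{\RR}(f^*)^p|x|^{-\alpha}\ud x .
\]
The second inequality is the Hardy-Littlewood rearrangement inequality. For sharpness, take $u\in C_c^\infty(\RR)$ that is nearly optimal in Theorem \ref{fs}, and let $f(x)=u(\rho(x-z))$ with $\rho$ large. Then $f\in C_c^\infty(\HN)$ and $J(f)\le I(f)$.
\qed

\section{Conclusion}

Fix $\alpha\ne\sqrt n$. For all large $p$, we have shown that optimizers exist if and only if $\alpha<\sqrt n$. The change is abrupt: $a/S$ equals $1$ for $\alpha>\sqrt n$, and it is at most $2^{-\alpha/n}+o(1)$ for $\alpha<\sqrt n$.

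We have not decided between $a=S$ and $a<S$ for all parameters. In each dimension, the undecided pairs $(\alpha,p)$ lie in a neighborhood of the line $\alpha=\sqrt n$ whose width tends to zero as $p\to\infty$, together with a bounded set. For $p=2$, Theorem \ref{main} only recovers the range $2\alpha\le n$ of \cite{CC}, so its new cases have $p\neq2$. We also do not know whether, for general $p$, the equality $a=S$ always rules out an optimizer.

\section{Appendix}

The next lemma is a concentration-compactness statement in the sense of Lions \cite{L}. A minimizing sequence for $J$ need not be bounded in the Gagliardo seminorm, so we can use the argument of Brezis and Lieb \cite{BL} only locally. We exclude loss of mass by an argument modeled on the null sequences of Pinchover and Tintarev \cite{PT}.

\begin{lm}\label{compact}
Suppose $a<S$. After dilations and translations parallel to $\partial\HN$, every minimizing sequence has a subsequence that converges in $L^q(\HN)$.
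\end{lm}

\begin{proof}
We begin with two observations about a sequence $0\le u_k\in\W$ for which $J(u_k)$, and hence $\|u_k\|_q$, is bounded. First, for each compact $Z\subset\HN$,
\begin{equation}\label{local}
\sup_k\int_{Z\times\RR}|\Delta u_k|^pK\ud x\ud y<\infty .
\end{equation}
Indeed, Lemma \ref{point} controls the pairs whose larger value is taken in a compact neighborhood of $Z$. The other pairs contribute at most $C\int u_k^p(1+|y|)^{-n-\alpha}\ud y\le C\|u_k\|_q^p$.

Second, if $u_k\to u$ almost everywhere and $\varphi\in\W$, then
\begin{equation}\label{pert}
J(u_k+\varphi)-J(u_k)\to\int_{\R^{2n}}\bigl(|\Delta(u+\varphi)|^p-|\Delta u|^p\bigr)K-D'\int_{\HN}\bigl(|u+\varphi|^p-u^p\bigr)x_n^{-\alpha}.
\end{equation}
This follows from \eqref{local}, H\"older's inequality and Vitali's theorem, since $\bigl||s+t|^p-|s|^p\bigr|\le C(|s|^{p-1}|t|+|t|^p)$. In the same way, $\|u_k+\varphi\|_q^q-\|u_k\|_q^q\to\|u+\varphi\|_q^q-\|u\|_q^q$.

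Now let $f_k$ be a minimizing sequence, and put $u_k=|f_k|$. Theorem \ref{cubes} with $1<t<q/p$ shows that $\max_Q\|u_k\|_{L^q(Q)}\ge c>0$. Using the symmetries, we may assume that $\|u_k\|_{L^q(Q_0)}\ge c$ for a fixed cube $Q_0$. Since
\[
\int_{\R^{2n}}\bigl(|\Delta f_k|^p-|\Delta u_k|^p\bigr)K=J(f_k)-J(u_k)\to0
\]
and the integrand is nonnegative, \eqref{local} also holds for $f_k$. By Rellich's theorem, a subsequence converges almost everywhere to some $f$. It suffices to prove that $u=|f|$ has $\|u\|_q=1$, because convergence almost everywhere and convergence of the norms imply convergence in $L^q$.

\medskip
\noindent\textit{Step 1: $u\ne0$.} Suppose $u=0$, so that $u_k^p\to0$ weakly in $L^{q/p}$. Choose Lipschitz functions $\zeta_1,\zeta_2\ge0$ with $\zeta_1^p+\zeta_2^p=1$, where $\zeta_1=1$ on $Q_0$ and $\zeta_1$ has compact support in $\HN$. We have
\[
\Delta(\zeta_iu_k)=\zeta_i(y)\Delta u_k+u_k(x)\Delta\zeta_i,\qquad
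\int_{\R^{2n}}u_k(x)^p|\Delta\zeta_i|^pK\le C\int_{\RR}\frac{u_k^p\ud x}{(1+|x|)^{n+\alpha}}\to0 .
\]
With \eqref{local}, this gives $J(u_k)\ge J(\zeta_1u_k)+J(\zeta_2u_k)-o(1)$. Also $J(\zeta_1u_k)=I(\zeta_1u_k)-o(1)$. By the triangle inequality in $L^{q/p}$,
\[
a+o(1)\ge S\|\zeta_1u_k\|_q^p+a\|\zeta_2u_k\|_q^p\ge(S-a)c^p+a ,
\]
which is a contradiction.

\medskip
\noindent\textit{Step 2: the equation for $u$.} Pass to the limit in $J(u_k+s\varphi)\ge a\|u_k+s\varphi\|_q^p$ by means of \eqref{pert}. The resulting inequality is an equality at $s=0$, and differentiating there gives
\begin{equation}\label{EL}
\int_{\R^{2n}}(\Delta u)^\pw\Delta\varphi\,K=\int_{\HN}Vu^{p-1}\varphi,\qquad V=D'x_n^{-\alpha}+au^{q-p},\qquad\varphi\in\W .
\end{equation}

\medskip
\noindent\textit{Step 3: no mass is lost.} Suppose $0<\|u\|_q<1$. By H\"older's inequality,
\[
R(h):=I(h)-\int_{\HN}V|h|^p\ge a\bigl(1-\|u\|_q^{q-p}\bigr)\|h\|_q^p,\qquad h\in\W .
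\]
Let $\Lambda$ be the infimum of $\liminf R(h_k)$ over all sequences $h_k\in\W$ with $0\le h_k\le u$ and $h_k\to u$ in $L^q$. Then $\Lambda>0$.

To see that $\Lambda<\infty$, take $h_k=\min\{u_k,u\}$. We have
\[
|\Delta\min\{u_k,u\}|^p+|\Delta\max\{u_k,u\}|^p\le|\Delta u_k|^p+|\Delta u|^p .
\]
Hence the integrand $r$ in \eqref{gsr} for $h_k$ is at most the sum of those for $u_k$ and $u$. By Fatou's lemma, $J(h_k)\le J(u_k)+a$.

By a diagonal argument, we can choose an admissible sequence with $R(h_k)\to\Lambda$ and $h_k\to u$ almost everywhere. Put $\chi_k=h_k/u$, with $\chi_k=0$ where $u=0$. For $0<\eta\le\frac14$, let
\[
\varphi_k=\eta(2h_k-u)_+,\qquad\tilde\chi_k=1-\eta+\eta(2\chi_k-1)_+ .
\]
Then $(1-\eta)u+\varphi_k=u\tilde\chi_k$. The functions $\varphi_k$, $u\chi_k^p$ and $u(\tilde\chi_k^p-(1-\eta)^p)$ are Lipschitz functions of $(u,h_k)$ and vanish where $h_k=0$, so they belong to $\W$. Testing \eqref{EL} with the second of them gives
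\[
R(h_k)=\int_{\R^{2n}}\Xi\bigl(\chi_k(x),\chi_k(y);u(x),u(y)\bigr)K .
\]
Next apply \eqref{pert} to the sequence $(1-\eta)h_l$, and test \eqref{EL} with the third function. By the second part of Lemma \ref{two},
\begin{align*}
\lim_{l\to\infty}R\bigl((1-\eta)h_l+\varphi_k\bigr)
&=(1-\eta)^p\Lambda+\int_{\R^{2n}}\Xi\bigl(\tilde\chi_k(x),\tilde\chi_k(y);u(x),u(y)\bigr)K\\
&\le(1-\eta)^p\Lambda+C_p\,\eta^{\min\{p,2\}}R(h_k).
\end{align*}
The functions $(1-\eta)h_l+\varphi_k$ lie between $0$ and $u$, and they converge to $u$ in $L^q$ as $k,l\to\infty$. Therefore
\[
\Lambda\le\bigl((1-\eta)^p+C_p\,\eta^{\min\{p,2\}}\bigr)\Lambda ,
\]
which is false for small $\eta$. Hence $\|u\|_q=1$.
\end{proof}

\end{document}
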